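\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Crit}{\operatorname{Crit}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Fibrations with three singular fibers]{Realizing closed $4$-manifolds as fibrations with three singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed connected smooth $4$-manifold, orientable or not, admits a smooth map to the $2$-sphere with connected fibers and only three singular fibers, each of which contains a single critical point or a single critical circle.
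The singularities are cones over fibered links, as are Lefschetz singularities and Hayano's $M$-singularities.
For an orientable manifold the critical set consists of one circle and two points, and after one connected sum with $S^2\times S^2$ it consists of three points.
The number three is optimal.
We also show that every element of the mapping class group of a closed surface is the monodromy around one such singularity.
In particular, this realizes $Y$-homeomorphisms by singular fibers and answers a question of Kuno and Hayano.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Lefschetz fibration describes a $4$-manifold by a relation in the mapping class group of a surface, and every symplectic $4$-manifold has such a description after blow-ups \cite{Donaldson}.
One would like to describe all smooth $4$-manifolds in this way.
If Dehn twists of both signs are allowed, this is possible for a closed oriented $4$-manifold after surgery on a circle, by Etnyre and Fuller \cite{EF}, and after a connected sum with $S^2\times S^2$, by Camponovo and Zuddas (see \cite[Section~1]{MY}).
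Some modification of the manifold is necessary here.
For $m\geq 2$ the manifold $\sharp^m (S^1\times S^3)$ has no achiral Lefschetz fibration \cite[Section~8.4]{GS}, nor any fibration with isolated singularities modeled on fibered links \cite{Funar}.
Broken Lefschetz fibrations do exist on all closed $4$-manifolds (see \cite{BS,BM} and the references there), but they have a circle of critical values, across which the fiber changes.

Hayano \cite{Hayano} recently proposed another kind of singularity, the $M$-singularity, whose critical locus is a circle lying in one fiber.
Its monodromy is a crosscap transposition, and he used it to fiber a non-orientable $4$-manifold which has no Lefschetz fibration.
His work raises two general questions about singular fibers whose critical loci are points or circles: which mapping classes are their monodromies, and which $4$-manifolds are built from them?

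In this paper, we answer both questions.
We work with \textit{conical singularities}, which are critical points or critical circles modeled on fibered links in $S^3$ or in an $S^2$-bundle over $S^1$.
Lefschetz singularities and $M$-singularities are the first examples.
Our main result (Theorem~\ref{thm:main}) states that \textit{every closed connected $4$-manifold admits a smooth map to $S^2$ with connected fibers whose critical set consists of three conical singularities}.
For an orientable manifold, these are one circle and two points.
Thus the complement of three singular fibers is a surface bundle over the thrice-punctured sphere, and the monodromy factorization has length three.
The statement may be viewed as a smooth $4$-dimensional analogue of Belyi's theorem \cite{Belyi}.
It requires no surgery or blow-up, and no hypothesis on the fundamental group or the intersection form.

The circle cannot be avoided in general, by the examples above.
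The number three cannot be lowered either, even if arbitrary smooth singularities along points and circles are allowed (Theorem~\ref{thm:two} and Corollary~\ref{cor:optimal}).
Our construction also shows that $X\sharp (S^2\times S^2)$ has a map to $S^2$ with three critical \textit{points} for every closed oriented $X$ (Corollary~\ref{cor:three points}).
For these manifolds, this is a sharp universal bound on the minimal number of critical points, an invariant studied in \cite{AF,Funar}.

As for the local question, we show that every element of the mapping class group of a closed surface is the monodromy around one conical singularity (Theorem~\ref{thm:monodromy}).
The case of a $Y$-homeomorphism answers a question of Kuno, stated as \cite[Problem~6.3]{Hayano}.
By contrast, monodromies of holomorphic degenerations are always pseudo-periodic (cf.~\cite{MM}).
Our local models are smooth, and we do not claim that they are real analytic.

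The proof of the main result has three steps.
We first cut the manifold into two fibrations over the disk whose fibers have boundary.
For orientable manifolds this is due to Etnyre and Fuller.
In general we start with a broken Lefschetz fibration and replace its fold circle by a conical singularity, using a variant of Harer's method of removing crossings by Hopf bands \cite{Harer}.
Next, we stabilize by a fibered link whose monodromy displaces the old fiber from itself many times.
This makes all the old Milnor fibers disjoint, so that the old singularities can be merged into one.
The idea is borrowed from displacement arguments for commutator length (cf.~\cite{BIP}).
Finally, we double the fiber.
This creates one critical circle, which absorbs one of the two critical points introduced by the stabilization.

Section~\ref{sec:conical} introduces conical singularities and the operations on them, and Section~\ref{sec:monodromy} determines their monodromies.
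The three steps above are carried out in Sections~\ref{sec:splitting}, \ref{sec:displacement} and \ref{sec:three}.
Section~\ref{sec:two} gives the obstruction to having only two singular fibers, and Section~\ref{sec:problems} lists some problems.

\subsection*{Conventions and notations}

Manifolds and maps are smooth, $4$-manifolds are connected, and corners are rounded when necessary.
We write $D^2$ for the unit disk in $\C$, $\Sigma_g$ for the closed oriented surface of genus $g$, and $\Crit(f)$ for the critical set of a map $f$.
No condition on orientations is imposed on Lefschetz singularities.
As in \cite{Hayano}, the mapping class group $\mathcal{M}(F)$ of an orientable surface $F$ consists of orientation-preserving classes.
A band attached to a connected orientable surface is called \textit{twisted} if the union is non-orientable.

\section{Conical singularities and open books}\label{sec:conical}

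In this section, we define conical singularities and explain how to attach, merge and stabilize them.
The constructions are standard for isolated singularities (cf.~\cite{KN,NR,Funar}), and we include the arguments because we also need critical circles and non-orientable manifolds.

\begin{definition}
A \textit{piece} is a compact $4$-manifold $W$ with a decomposition $\Pa W=\Pa_vW\cup \Pa_hW$ and a map $p:\Pa W\to D^2$ such that
\begin{enumerate}
\item $p|_{\Pa_vW}$ is a bundle over $S^1$ whose fiber $P$, the \textit{page}, is a compact connected surface, and
\item $\Pa_hW=\Pa P\times D^2$ meets $\Pa_vW$ in $\Pa P\times S^1$, and $p|_{\Pa_hW}$ is the projection.
\end{enumerate}
If $\Pa P\neq\emptyset$, this structure is an open book on $\Pa W$.
Such a piece is a \textit{Milnor piece} if $W$ is diffeomorphic to $D^4$ (\textit{point type}) or to a $D^3$-bundle over $S^1$ (\textit{circle type}).
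Its \textit{core} is the center or the zero section, respectively.
\end{definition}

Pieces are identified by diffeomorphisms which cover a diffeomorphism of $D^2$ on the boundary.
We call $P\times D^2$ the \textit{trivial piece}.
A map $f:W\to D^2$ is \textit{adapted} if $f|_{\Pa W}=p$, $f^{-1}(S^1)=\Pa_vW$, and $f$ is a submersion near $\Pa W$.

\begin{definition}
Let $f$ be a map from a $4$-manifold to a surface.
A component $C$ of $\Crit(f)$ is a \textit{conical singularity} if $f(C)$ is a point and $C$ is the core of a Milnor piece $V$ on which $f$ is an adapted map onto a disk, with $V\cap \Crit(f)=C$.
The page of $V$ is the \textit{Milnor fiber}.
A \textit{conical fibration} is a map from a closed $4$-manifold to $S^2$, or an adapted map on a piece, whose fibers are connected and whose critical set consists of finitely many conical singularities in distinct fibers.
\end{definition}

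A Lefschetz singularity is conical.
We call its Milnor piece, whose page is an annulus, a \textit{Lefschetz piece}.
An $M$-singularity is the map $([r,s],z)\mapsto re^{\pi i s}+z^2$ on the product of an open M\"obius band and $\C$.
The region where $|z|\leq 2$ and the value has modulus at most $1$ is star-shaped with respect to $(r,z)\mapsto (t^2r,tz)$, and it is a Milnor piece of circle type.
Its page is a one-holed Klein bottle and its monodromy is a crosscap transposition \cite[Theorem~3.3]{Hayano}.

\begin{lemma}\label{lem:cone}
Every Milnor piece $V$ carries a conical fibration with exactly one singularity.
\end{lemma}

\begin{proof}
Round the corners, let $C$ be the core, and write $V\setminus C=\Pa V\times (0,1]$ in polar coordinates.
Choose a smooth map $\gamma:\Pa V\to \C$ which is equal to $p$ on $\Pa_hV$, and which satisfies $|\gamma|>1$ and $\arg\gamma=\arg p$ elsewhere.
Put $f(y,t)=e^{1-1/t}\gamma(y)$ and $f(C)=0$.
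The first factor is flat at $t=0$, so $f$ is smooth and $df$ vanishes on $C$.
Off $C$ the map $f$ is a submersion.
Indeed, $0$ is a regular value of $\gamma$, and where $\gamma\neq0$ the argument of $f$ is a submersion, while $\Pa/\Pa t$ changes only its modulus.
Finally, $f^{-1}(D^2)$ has the form $\{t\leq \tau(y)\}$, and rescaling $t$ identifies it with $V$ as a piece.
\end{proof}

\subsection*{Attaching and merging}

Let $V$ be a piece whose page $A$ is a subsurface of $P$.
The \textit{expansion} $V^P=V\cup (\overline{P\setminus A}\times D^2)$ is a piece with page $P$.
(If $A$ meets $\Pa P$, we first shrink $A$ slightly.)
Suppose that $P$ is a page of another piece $W$.
We write $W\cdot V$ for the boundary fiber sum of $W$ and $V^P$ along this page, and say that $V$ is \textit{attached} to $W$ with \textit{support} $A$.
As a manifold, $W\cdot V$ is obtained by gluing $V$ to $W$ along a thickened page $A\times I$.
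Its monodromy is the product of the monodromies of $W$ and $V$.
Attaching a Lefschetz piece is the usual attachment of a $2$-handle along a vanishing cycle.

When several pieces are attached to $W$, the result does not change if their supports are moved by an isotopy through subsurfaces of pages, as long as they stay disjoint in $\Pa W$.
We call this \textit{sliding}.
In particular, two pieces can be slid past each other if their supports are disjoint in a common page.
Sliding a support once around $S^1$ replaces it by its image under the monodromy of $W$.

A piece is \textit{factorizable} if it is obtained from a trivial piece by attaching Milnor pieces.
By Lemma~\ref{lem:cone}, it then carries a conical fibration with one singularity for each Milnor piece.
Conversely, a piece with a conical fibration is factorizable, as one sees by cutting the base into disks containing one critical value each.

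\begin{lemma}\label{lem:merge}
Let $V_1,V_2$ be pieces with pages $A_1,A_2$, and let $A=A_1\cup A_2$ be a surface in which $A_1\cap A_2$ is a disk $D$.
Then $V_1^A\cdot V_2$ is diffeomorphic to the boundary connected sum $V_1\natural V_2$, by a diffeomorphism which is the identity on $V_1$ away from the page used for the gluing.
\end{lemma}

\begin{proof}
The manifold is obtained from $A\times I\times[0,1]$ by gluing $V_1$ along $A_1\times I\times\{0\}$ and $V_2$ along $A_2\times I\times\{1\}$.
The faces $(A_1\setminus D)\times I\times\{1\}$ and $(A_2\setminus D)\times I\times\{0\}$ are free.
Pushing them in leaves $V_1$ and $V_2$ joined by the $1$-handle $D\times I\times[0,1]$.
\end{proof}

On the boundary, this operation is the Murasugi sum.
Attaching $V_1$ and $V_2$ in consecutive pages is the same as attaching the single piece $V_1^A\cdot V_2$.
We can therefore \textit{merge} Milnor pieces into one Milnor piece in the following two situations, provided that at most one of them is of circle type.
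\begin{enumerate}
\item[(M1)] Two pieces are attached in consecutive pages, and their supports meet in a disk.
\item[(M2)] Several pieces have pairwise disjoint supports in one page.
\end{enumerate}
The second case reduces to the first.
Since the page is connected, we can extend the supports along disjoint arcs until they overlap in small disks, in the pattern of a tree.
The merged piece is of point type if and only if all the given ones are.

\subsection*{Splittings and stabilizations}

A \textit{splitting} of a closed $4$-manifold is a decomposition $X=W_-\cup W_+$ into two pieces, with pages $P$ having non-empty boundary, whose structures agree on the common boundary.
Gluing $W_-$ to $W_+$ only along $\Pa_vW_\pm$ gives a manifold $X^\circ$ with $X=X^\circ\cup(\Pa P\times D^3)$.
If $W_\pm$ are factorizable, their conical fibrations form a map $X^\circ\to S^2$, which is the projection on $\Pa X^\circ=\Pa P\times S^2$.
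Every simple closed curve of regular values then gives a splitting of $X$.
Hence Milnor pieces can be transferred from one side to the other, and we can make $W_+$ trivial.

Let $W$ be a piece with page $P$, and let $V$ be a Milnor piece of point type with page $Q$.
If $P'=P\cup Q$ is a surface in which $P\cap Q$ is a disk, we call $W^{P'}\cdot V$ a \textit{stabilization} of $W$.
It is a \textit{Hopf stabilization} if $V$ is a Lefschetz piece.
A stabilization of a factorizable piece is factorizable.

\begin{lemma}\label{lem:stabilization}
Applying the same stabilization to both sides of a splitting of $X$ gives a splitting of $X$.
\end{lemma}

\begin{proof}
Let $U$ be the corresponding stabilization of $P\times D^2$.
The new pieces are $W_\pm\cup_{P\times I}U$, and their boundaries are identified in the evident way.
By Lemma~\ref{lem:merge} there is a diffeomorphism $U\to P\times D^2$ which is the identity on $P\times I$.
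Applying it to both copies of $U$ identifies the new closed manifold with $X$.
\end{proof}

\section{Monodromies of conical singularities}\label{sec:monodromy}

As a first application of merging, we show that there is no restriction on the monodromy around a conical singularity.

\begin{theorem}\label{thm:monodromy}
Let $F$ be a closed connected surface and $\varphi\in\mathcal{M}(F)$.
There is a conical fibration over $D^2$ with fiber $F$, monodromy $\varphi$ and exactly one singularity.
The singularity is a point if $F$ is orientable and a circle otherwise.
\end{theorem}

\begin{proof}
Let $\mathcal{T}\subset \mathcal{M}(F)$ be the subgroup generated by Dehn twists.
It is the whole group unless $F$ is non-orientable of genus at least two.
In that case it has index two, and it contains neither $Y$-homeomorphisms nor crosscap transpositions \cite{Lickorish}.
We start with a Milnor piece $V$ with page $A\subset F$ whose monodromy lies in $\varphi\mathcal{T}$.
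If $F$ is orientable, we take the trivial piece on a disk.
Otherwise we take the trivial piece on a M\"obius band or the Milnor piece of an $M$-singularity.

Suppose that a two-sided simple closed curve $c\subset F$ meets $A$ in a single arc.
By (M1), we can merge $V$ with a Lefschetz piece of either sign along $c$.
This adds a band to $A$, multiplies the monodromy by a Dehn twist of that sign along $c$, and preserves the type of $V$.

Choose disjoint arcs cutting $\overline{F\setminus A}$ into disks.
Each of them can be closed up by an arc in $A$ to a two-sided curve, since $A$ is connected and is non-orientable whenever $F$ is.
Applying the operation to these curves in turn, we may assume that $\overline{F\setminus A}$ is a non-empty union of disks.
Now any two-sided curve can be isotoped so that it crosses one of these disks in an arc and misses the others.
The operation along this curve again leaves a union of disks.
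We can therefore multiply the monodromy by any element of $\mathcal{T}$, and so make it equal to $\varphi$.
Lemma~\ref{lem:cone} gives the required fibration on $V^F$.
\end{proof}

\begin{remark}
A $Y$-homeomorphism is the product of a crosscap transposition and a Dehn twist along a curve $d$ in the same one-holed Klein bottle.
After pushing a small arc of $d$ out of the Klein bottle, one application of (M1) suffices, and the Milnor fiber is a two-holed Klein bottle.
Conical singularities of point type cannot realize a $Y$-homeomorphism, because their Milnor fibers are orientable and so their monodromies lie in $\mathcal{T}$.
\end{remark}

\section{Splittings into factorizable pieces}\label{sec:splitting}

In this section, we construct the splitting with which the proof of the main theorem begins.

\begin{theorem}\label{thm:splitting}
Every closed $4$-manifold $X$ has a splitting into two factorizable pieces in which at most one Milnor piece is of circle type.
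If $X$ is orientable, all the Milnor pieces can be taken to be of point type.
\end{theorem}

The second statement is due to Etnyre and Fuller \cite[Section~5]{EF}.
They proved that a closed oriented $4$-manifold is the union of two achiral Lefschetz fibrations over $D^2$, with bounded fibers, which induce the same open book on the common boundary.
We prove the first statement by handle theory.

A \textit{closed braid} in a piece $W$ is a link $b\subset\Int\Pa_vW$ transverse to the pages.
Its tubular neighborhood is a bundle of disks lying in pages.
By a \textit{braided handle} $h$ we mean either of the following.
\begin{enumerate}
\item A $2$-handle $D^2\times D^2$, attached fiberwise along $D^2\times S^1$ to a neighborhood of a closed braid with one strand.
\item A round $1$-handle, that is, a $[-1,1]\times D^2$-bundle over $S^1$, attached fiberwise along $\{\pm1\}\times D^2$ to a neighborhood of a closed braid with two strands.
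\end{enumerate}
In both cases $W\cup h$ is a piece.
In the first case the page loses a disk, and the map to $D^2$ is extended by the second projection.
In the second case the page acquires a tube.

\begin{lemma}\label{lem:straightening}
Let $W$ be a factorizable piece whose page $P$ has non-empty boundary, and let $h$ be a braided handle.
After Hopf stabilizations, $W\cup h$ is factorizable.
Its Milnor pieces are those of $W$, some Lefschetz pieces, and one piece diffeomorphic to $h$.
\end{lemma}

\begin{proof}
Suppose first that $W=P\times D^2$ and that the projection $P\times S^1\to P$ embeds the closed braid $b$.
Let $A$ be a regular neighborhood of the image.
Then $A\times D^2$ is a $D^3$-bundle over the image, and $b$ is a section of its boundary sphere bundle.
Hence $A\times D^2$ is a collar on the attaching region of $h$, and
\[
(A\times D^2)\cup h\cong h.
\]
The left-hand side is thus a Milnor piece, and $W\cup h$ is its expansion.
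We will reduce the general case to this one.

Write $W$ as $P\times D^2$ with Milnor pieces attached over an arc $I_0\subset S^1$, with supports in $\Int P$.
We allow the strands of $b$ to touch $\Pa P$, with the understanding that they are pushed slightly inwards before $h$ is attached.
After an isotopy through closed braids, $b$ consists of constant points of $\Pa P$ over $I_0$, lying next to each other if there are two.
Over the complementary arc, $b$ is an element of the braid group of $P$.

Call a braid a \textit{step} if one point runs along a properly embedded arc while the other point, if there is one, rests on $\Pa P$.
The braid group is generated by motions of one point along simple loops, together with the half twist in the case of two strands.
These generators and their inverses are concatenations of steps.
So $b$ is a concatenation of steps along arcs $a_1,\ldots,a_n$.
By inserting short steps and perturbing the resting points, we may assume that each strand moves and that the closed braid visits each resting point only once.
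Then each endpoint of an arc $a_j$ is shared with exactly one other arc.
The interiors of the arcs may cross, and we now remove these crossings.

Choose $0<\epsilon_1\ll\cdots\ll\epsilon_n\ll1$.
Let $b_j$ be the arc obtained from $a_j$ by sliding its endpoints a distance $\epsilon_j$ along $\Pa P$ to opposite sides of $a_j$, so that $b_j$ crosses $a_j$ once.
Attach a thin band to $P$ at the ends of $b_j$, in such a way that $b_j$ and the core of the band form a two-sided curve $c_j$.
Let $P'$ be the union of $P$ and these $n$ bands.
For one of the two Dehn twists $\tau_j$ along $c_j$, the copy of $b_j$ inserted into $a_j$ runs backwards along $a_j$ and cancels it.
Thus $\tau_j(a_j)$ is isotopic to an arc $a_j'$ consisting of the core of the $j$th band and two short arcs, of size $\epsilon_j$, leading to the endpoints of $a_j$.
By the choice of the scales, the arcs $a_j'$ are pairwise disjoint apart from their endpoints, and $a_i'$ is disjoint from $c_j$ for $i<j$.

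Attach to $W^{P'}$ a Lefschetz piece with monodromy $\tau_j$ immediately after the $j$th step, for each $j$.
At that moment the strands are resting, and they miss $c_j$.
These attachments are therefore Hopf stabilizations of $W\cup h$.
Now isotope the closed braid so that all the steps take place after all the new Lefschetz pieces.
The $j$th step passes the pieces numbered $j,\ldots,n$, and becomes the step along
\[
\tau_n\circ\cdots\circ\tau_j(a_j)\simeq a_j'.
\]
The arcs $a_j'$ form one or two disjoint embedded circles.
After a small isotopy removing the pauses, the resulting closed braid in $P'\times S^1$ is embedded by the projection to $P'$.
It also misses the supports of all the attached pieces, since it stays near the resting points while they are attached.
We may therefore attach $h$ to $P'\times D^2$ first, and the other pieces afterwards.
The first paragraph completes the proof.
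\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
We may assume that $X$ is non-orientable.
By \cite[Theorem~1]{BM}, $X$ admits a simplified broken Lefschetz fibration.
This is a map to $S^2$ with connected fibers, whose critical set consists of Lefschetz singularities and at most one circle of indefinite folds.
It is injective on its critical set, and the Lefschetz critical values lie on the side of the fold with the higher genus.
Cutting along a circle parallel to the image of the fold, we write $X=X_l\cup X_h$ as a union of two pieces with closed pages.
Here $X_h$ is a Lefschetz fibration over $D^2$, and $X_l$ is a trivial piece $F\times D^2$ with one braided round $1$-handle.
If there is no fold, we take $X_l$ to be trivial.

By general position, the attaching braid misses $D\times S^1$ for some small disk $D\subset F$.
Put $N_l=D\times D^2$, and let $N_h\cong D^2\times D^2$ be a fiberwise neighborhood of a section of $X_h\to D^2$.
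We may assume that $N_l$ and $N_h$ are disjoint in $\Pa X_l=\Pa X_h$.
Then
\[
W_-=\overline{X_l\setminus N_l}\cup N_h,\qquad W_+=\overline{X_h\setminus N_h}\cup N_l
\]
form a splitting of $X$, whose page is the fiber of $X_h$ with two disks removed.

The piece $W_+$ is a factorizable piece with one braided $2$-handle.
The piece $W_-$ is obtained from $\overline{F\setminus D}\times D^2$ by attaching at most one braided round $1$-handle and then one braided $2$-handle.
Apply Lemma~\ref{lem:straightening} to these handles in turn.
The stabilizations used for the round handle are along arcs in finitely many pages, so they can be made to miss the attaching region of $N_h$.
We obtain a sequence of Hopf stabilizations which makes $W_-$ factorizable, and another which makes $W_+$ factorizable.
The two sequences can be performed in distinct pages, with their bands attached along disjoint intervals, and then they commute.
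Applying both to both sides gives a splitting of $X$ into factorizable pieces, by Lemma~\ref{lem:stabilization}.
Only the round handle contributes a Milnor piece of circle type.
\end{proof}

\section{Reducing the number of singularities}\label{sec:displacement}

In this section, we show that a single stabilization reduces the number of Milnor pieces in a splitting to three.

\begin{theorem}\label{thm:three pieces}
Every closed $4$-manifold $X$ has a splitting $X=W\cup(P\times D^2)$ in which $W$ is obtained from the trivial piece by attaching three Milnor pieces $V,L,V'$ with the following properties.
\begin{enumerate}
\item The pieces $V$ and $V'$ are of point type, and so is $L$ if $X$ is orientable.
\item The page $P$ is obtained from the support $Q$ of $V$ by attaching at least two bands, an even number of which are twisted.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:displacement}
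Let $P$ be a disk with $k\geq1$ bands, and let $n\geq1$.
There is a stabilization $U$ of $P\times D^2$, with page $P'=P\cup Q$, and there is a representative $g$ of its monodromy such that
\[
P_0,\ g(P_0),\ \ldots,\ g^n(P_0)
\]
are pairwise disjoint, where $P_0\subset\Int P$ is a regular neighborhood of a spine of $P$.
Moreover, $P'$ is obtained from $Q$ by attaching $k$ bands, with as many twisted ones as $P$ has.
\end{lemma}

\begin{proof}
We use fiber surfaces of torus links.
Fix a multiple $N$ of $2k$ such that $\delta=2\pi/N$ satisfies $(n+1)\delta<1$, and let $m\in\{2,2k\}$.
The argument of $\zeta=w^m+z^N$ defines an open book on the unit sphere in $\C^2$ \cite{Milnor}, hence a Milnor piece of point type with page $Q_m=\{\zeta\geq0\}$.
Since $m$ divides $N$, the binding has $m$ components, each parametrized by $\alpha=\arg z$.
Multiplication of $w$ by $e^{2\pi i/m}$ permutes them cyclically, so $\alpha$ orients all of them as the boundary of one orientation of $Q_m$.

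The flow $(w,z)\mapsto(e^{it/m}w,e^{it/N}z)$ permutes the pages, and its return map is
\[
\sigma(w,z)=(e^{2\pi i/m}w,\,e^{i\delta}z).
\]
Near the binding, $(\alpha,\zeta)$ are coordinates in which the flow is $(\alpha+t/N,e^{it}\zeta)$.
Cutting off its $\alpha$-component gives a representative of the monodromy.
It is equal to $\sigma$ outside a collar of $\Pa Q_m$, and on the collar it is
\begin{equation}\label{eqn:collar}
(\alpha,\zeta)\longmapsto(\alpha+\varrho(\zeta)\delta,\ \zeta),
\end{equation}
where $\varrho$ increases from $0$ near $\Pa Q_m$ to $1$.
The set
\[
T_m=\{(w,z)\in Q_m \mid z>0,\ w^m\leq 0\}
\]
is a star with center $(0,1)$ and $m$ legs, one ending on each boundary component.
In the collar it is given by $\alpha=0$.
Since $\arg z=j\delta$ on $\sigma^j(T_m)$, the stars $\sigma^j(T_m)$ with $0\leq j\leq n$ are pairwise disjoint.

Next we decompose $P$ into oriented vertex disks and bands, so that the orientations do not extend across any band.
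Orient the given disk.
The twisted bands already have the required property.
In the middle of each untwisted band, insert a vertex of valence two with the opposite orientation.

Replace each vertex of valence $m$ by a copy of $Q_m$, matching the cyclic order of the bands with that of the legs of $T_m$.
Attach each band $[-1,1]\times[0,1]$ along the intervals $|\alpha|\leq1$ of the corresponding boundary components, identifying its first coordinate with $\alpha$ at \textit{both} ends.
Call the result $P'$.
The orientations of the copies of $Q_m$ do not extend across such a band.
Hence the bands, together with regular neighborhoods of the stars and the attaching intervals, form a copy of $P$ in $P'$.
Let $Q\subset P'$ consist of all the copies of $Q_m$ and one of the two bands at each vertex of valence two.
By (M2), $Q$ is the page of a Milnor piece $V$ of point type.
The intersection $P\cap Q$ is a disk, and the $k$ remaining bands have the same types as the original ones.
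Thus $U=V^{P'}$ is a stabilization of $P\times D^2$.

Let $g_0$ be the representative of its monodromy which is described above on each $Q_m$ and is the identity on the bands.
Each band forms a strip $\{|\alpha|\leq1\}$ together with the two adjacent parts of the collars.
Extending $\varrho$ by zero over the band, we see from \eqref{eqn:collar} that $g_0$ adds $\varrho\delta$ to $\alpha$ there.
Choose a diffeomorphism $\kappa$ supported in the interiors of the strips which adds $(1-\varrho)\delta$ to $\alpha$ when $0\leq\alpha\leq n\delta$.
The strips are disks, so $g=\kappa\circ g_0$ is isotopic to $g_0$ relative to the boundary.

For $0\leq j\leq n$, let $\Gamma_j$ be the union of the stars $\sigma^j(T_m)$ and the segments $\{\alpha=j\delta\}$ in the bands.
These graphs are pairwise disjoint, $\Gamma_0$ is a spine of $P$, and $g(\Gamma_j)=\Gamma_{j+1}$ for $j<n$.
We take $P_0$ to be a sufficiently thin regular neighborhood of $\Gamma_0$.
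\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three pieces}]
Take the splitting of Theorem~\ref{thm:splitting}.
After Hopf stabilizations, its page $P$ is a disk with $k\geq2$ bands.
If the number of twisted bands is odd, slide a foot of some band over a different, twisted one.
This changes the type of the former, so we may assume that the number is even.
Transfer all the Milnor pieces $L_1,\ldots,L_n$ to one side, and stabilize as in Lemma~\ref{lem:displacement}.
By Lemma~\ref{lem:stabilization}, we obtain a splitting
\[
X=(U\cdot L_1\cdots L_n)\cup U,
\]
where the $L_j$ are attached in consecutive pages with supports in $P$.
After shrinking $P$, we may assume that the supports lie in $P_0$.

Slide $L_2,\ldots,L_n$ together once around $S^1$.
They arrive just behind $L_1$ with supports in $g(P_0)$.
This is disjoint from $P_0$, so they can be slid past $L_1$.
Next slide $L_3,\ldots,L_n$ once around.
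Their supports are then in $g^2(P_0)$, so they can be slid past $L_1$ and $L_2$.
Continuing in this way, we arrange that the support of $L_j$ lies in $g^{j-1}(P_0)$ for every $j$.
The supports are now pairwise disjoint, and at most one $L_j$ is of circle type.
By (M2), the pieces merge into a single Milnor piece $L$.

Hence $X=(U\cdot L)\cup U$.
Each copy of $U$ contains one Milnor piece, which is of point type.
Transferring that of the second copy to the first side, and writing $P$ for $P'$, we obtain the required splitting.
\end{proof}

\section{Fibrations with three singular fibers}\label{sec:three}

In this section, we pass from pages with boundary to closed fibers without changing the $4$-manifold, and prove the main theorem.

\begin{theorem}\label{thm:main}
Every closed connected $4$-manifold $X$ admits a conical fibration $f:X\to S^2$ with exactly three singularities.
If $X$ is orientable, $\Crit(f)$ consists of one circle and two points.
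In general, at least one of the three singularities is a point.
\end{theorem}

Let $P$ be a disk $D$ with $k\geq1$ bands, and let $e_1,\ldots,e_k$ be their cocores.
Put $H=P\times[0,1]$ and $F=\Pa H$, and identify $P$ with $P\times\{0\}\subset F$.
Then $H$ is a $3$-ball $H_0=D\times[0,1]$ with $k$ $1$-handles, whose belt circles are $m_j=\Pa(e_j\times[0,1])$.
The surface $A=H_0\cap F$ is a sphere with $2k$ holes, and $A\cap P=D$.

\begin{lemma}\label{lem:closing}
Suppose that an even number of the bands are twisted, and let $X=W\cup(P\times D^2)$ be a splitting.
There is a Milnor piece $S\cong D^3\times S^1$ with page $A$ such that $X$ is obtained by gluing $W^F$ to $S^F$ by a fiber-preserving diffeomorphism which is the identity of $F$ on a reference fiber.
\end{lemma}

\begin{proof}
Removing the face $P\times\{0\}\times D^2$ from
\[
\Pa(P\times[0,1]\times D^2)=(F\times D^2)\cup(H\times S^1)
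\]
leaves a manifold diffeomorphic to $P\times D^2$ relative to the boundary.
Therefore
\begin{equation}\label{eqn:decomposition}
X=W\cup(\overline{F\setminus P}\times D^2)\cup(H\times S^1)=W^F\cup_{F\times S^1}(H\times S^1).
\end{equation}
We will change the fibration of $F\times S^1$ over $S^1$.

There is a map $u:F\to S^1$ which is equal to $1$ outside $P\times\{1\}$ and has degree $\pm1$ on each $m_j$.
To construct it on $P\times\{1\}$, set $u=1$ on the boundary, and let $u$ wind once across each band, constantly along the band.
An untwisted band contributes $0$ to the degree of $u$ on $\Pa D$.
A twisted band contributes $\pm2$, with a sign that we are free to choose.
Since the number of twisted bands is even, we can make the degree zero and extend $u$ over $D$.

On $\overline{F\setminus P}\times D^2$, replace the projection by $(x,z)\mapsto u(x)z$.
This is again a trivial bundle, and it is unchanged near $W$.
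The piece $W^F$ is thus unchanged up to isomorphism, but the fibration of its boundary $F\times S^1$ has become $(x,z)\mapsto u(x)z$.

Identify each $1$-handle of $H$ with $[0,1]\times D^2$ so that $u$ has degree $1$ on $\Pa D^2$.
Then $u$ is homotopic to a map $u_1$ which is the second projection on each annulus $[0,1]\times S^1$.
The fibrations $u(x)z$ and $u_1(x)z$ correspond under the diffeomorphism $(x,z)\mapsto(x,u_1(x)^{-1}u(x)z)$.
It is isotopic to the identity, so we may insert it in the gluing \eqref{eqn:decomposition}.
The map $u_1(x)z$ extends over the product of each $1$-handle with $S^1$ by
\[
[0,1]\times D^2\times S^1\to D^2,\qquad (s,w,z)\mapsto wz,
\]
which is a trivial bundle with fiber an annulus.
The remaining part $S=H_0\times S^1$ is thereby a Milnor piece, whose binding consists of $2k$ circles $\{\mathrm{pt}\}\times S^1$, and $H\times S^1$ is its expansion.
The fibers of both fibrations of $F\times S^1$ are graphs over $F$.
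Projection to $F$ identifies the page of $S$ with $A$, and the gluing map on a reference fiber with the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the splitting of Theorem~\ref{thm:three pieces}, with $V$ attached next to the reference page.
Let $e_1,\ldots,e_k$ consist of the cocores of the bands of $\overline{P\setminus Q}$ and of arcs which cut $Q$ into a disk $D$.
The surface $Q$ is orientable, being a page in $S^3$.
Hence the number of twisted bands in this decomposition of $P$ is still even.
Lemmas~\ref{lem:closing} and~\ref{lem:cone} give a conical fibration $X\to S^2$ with fiber $F$ and four singularities, with Milnor pieces $S,V,L,V'$.

Join the critical values of $S$ and $V$ by an arc through the reference value.
Over a disk around this arc, the fibration is obtained from $F\times D^2$ by attaching $S$ and $V$ with supports $A$ and $Q$.
Since $A\cap P=D\subset Q\subset P$, we have $A\cap Q=D$.
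By (M1), the two pieces merge into one Milnor piece of circle type.
Replacing the map over this disk by means of Lemma~\ref{lem:cone}, we obtain a conical fibration with three singularities.
Their types are as stated, by Theorem~\ref{thm:three pieces}.
\end{proof}

\begin{remark}
Suppose that $P$ is an annulus and that $W$ has two Lefschetz pieces of opposite signs along its core, so that $X=S^4$.
Then the piece $S$ in Lemma~\ref{lem:closing} is trivial, and the lemma recovers Matsumoto's torus fibration of $S^4$ \cite{Matsumoto}.
\end{remark}

\begin{corollary}\label{cor:three points}
For every closed oriented $4$-manifold $X$, the manifold $X\sharp(S^2\times S^2)$ admits a conical fibration over $S^2$ whose critical set consists of three points.
\end{corollary}

\begin{proof}
In the preceding proof, insert between $S$ and $V$ two Lefschetz pieces of opposite signs along $m_1$.
After a handle slide, they are a $2$-handle along $m_1$ and its $0$-framed meridian.
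So the insertion is a surgery on $m_1$, with a framing which differs by one twist from the framing given by the fibration (cf.~\cite[Sections~5.2 and~8.2]{GS}).
In the decomposition \eqref{eqn:decomposition}, the fibration is $u(x)z$, and $u$ has degree $\pm1$ on $m_1$.
Its framing therefore differs by one twist from the product framing.
Since $\pi_1(SO(3))=\Z/2\Z$, the surgery is isotopic to that on $m_1\times\{1\}$ with the product framing.
This is the framing induced by the disk $e_1\times[0,1]\times\{1\}\subset H\times S^1$, so the result is $X\sharp(S^2\times S^2)$.

Isotope the first vanishing cycle into $A$, parallel to a boundary component.
In $\Pa S$ it is isotopic to $\{\mathrm{pt}\}\times S^1$, so its $2$-handle turns $S$ into a Milnor piece of point type with page $A$.
Isotope the second vanishing cycle into $A$ except for a small arc in $P\times\{1\}$, and merge by (M1).
The new page still meets $Q$ in $D$, so we can merge with $V$ as before.
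All three Milnor pieces are now of point type.
\end{proof}

\section{Fibrations with two singular fibers}\label{sec:two}

In this section, we show that the number three is optimal.
The singularities are not assumed to be conical.

\begin{theorem}\label{thm:two}
Let $X$ be a closed oriented $4$-manifold, and let $f:X\to S^2$ be a map with at most two critical values such that $\Crit(f)$ is a finite disjoint union of points and embedded circles.
If $x_1,\ldots,x_4\in H^1(X;\Z)$ vanish on $\Crit(f)$, then $x_1x_2x_3x_4=0$.
\end{theorem}

\begin{proof}
Assume that the product is non-zero, and that the critical values lie in $\{0,\infty\}$.
The classes define a map $\rho:X\to T^4$ of non-zero degree.
We may take $\rho$ to be constant on an open set $N$ which contains $\Crit(f)$ and meets both $f^{-1}(0)$ and $f^{-1}(\infty)$.
Let $Y$ be the preimage of the equator, a surface bundle with fiber $F$ and monodromy $\varphi$.
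The two fibers above are finite unions of submanifolds of codimension at least two.
Hence $Y$ is connected and $\pi_1(Y)\to\pi_1(X)$ is onto.
In particular, $\rho_*\pi_1(Y)$ has rank four.

For $i\in\{0,\infty\}$, choose a compact surface $B_i\subset f^{-1}(i)\setminus\Crit(f)$ which contains $f^{-1}(i)\setminus N$ in its interior and is not the whole fiber.
Let $\Delta_i$ be a small disk around $i$ and put $W_i=f^{-1}(\Delta_i)$.
Then $W_i$ contains a product $B_i\times\Delta_i$ on which $f$ is the projection, and the rest of $W_i$ lies in $N$.
Thus $\rho|_{W_i}$ factors up to homotopy through $B_i/\Pa B_i$.
The group $G_i=\pi_1(B_i/\Pa B_i)$ is a free product of infinite cyclic groups and orientable surface groups.
Such a group has a $2$-dimensional classifying space, and the centralizer of each of its non-trivial elements is abelian of rank at most two.

Since $\rho_*\pi_1(Y)\neq0$, the surface $B_i$ is non-empty.
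We regard it as a subsurface of $F$, on which a representative of $\varphi$ is the identity.
Hence $F$ is connected.
Moreover, $\pi_1(Y)$ is generated by $\pi_1(F)$ and a loop $\{\mathrm{pt}\}\times\Pa\Delta_i$, which is null-homotopic in $X$.
So $\rho_*\pi_1(F)$ has rank four, and $F$ has genus at least two.
Every loop in $A_i=\overline{F\setminus B_i}$ is trivial in $G_i$.

By Nielsen--Thurston theory \cite[Chapter~13]{FM}, some power $\varphi^k$ is supported on a disjoint union $E$ of its pseudo-Anosov subsurfaces and of annuli around the curves of its canonical reduction system.
Each component of $E$ can be homotoped into $A_i$, for both values of $i$.
To see this, fill in the disks bounded by curves of $\Pa A_i$ and discard the disk components.
This turns $A_i$ into an essential subsurface supporting $\varphi^k$.
Its boundary curves are fixed by $\varphi^k$, so they can be made disjoint from $E$.
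A component of $E$ cannot lie on the side where $\varphi^k$ is the identity, unless it is an annulus parallel to one of these curves.

Let $G$ be the fundamental group of the space obtained from $F$ by collapsing each component of $E$ to a point.
It is again a free product of infinite cyclic groups and surface groups.
Let $Y_k$ be the mapping torus of $\varphi^k$, a $k$-fold cover of $Y$.
The quotient of $\pi_1(Y_k)$ by the loops in $E$ is $G\times\Z$, and the homomorphism $\pi_1(Y_k)\to G_i$ factors through it.
The image of $G$ in $G_i$ surjects onto a free abelian group of rank four, so its centralizer is trivial.
Hence the factor $\Z$ is killed, and both homomorphisms $\pi_1(Y_k)\to G_i$ factor through $G$.

Let $X_k$ be the double mapping cylinder of $W_0\leftarrow Y_k\to W_\infty$.
By the Mayer--Vietoris sequence, the natural map $X_k\to X$ is onto on $H_4(\,\cdot\,;\Q)$.
Since $T^4$ is aspherical, the previous paragraph shows that the composition $X_k\to X\to T^4$ factors up to homotopy through the double mapping cylinder of
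\[
K(G_0,1)\leftarrow K(G,1)\to K(G_\infty,1).
\]
This is a complex of dimension at most three.
Hence $\rho$ has degree zero, a contradiction.
\end{proof}

\begin{corollary}\label{cor:optimal}
Neither $\Sigma_3\times\Sigma_3$ nor $(\Sigma_5\times\Sigma_5)\sharp\mathbb{RP}^4$ admits a map to $S^2$ whose critical set has at most two components, each a point or an embedded circle in a fiber.
Every map $T^4\sharp(S^2\times S^2)\to S^2$ has at least three critical points.
\end{corollary}

\begin{proof}
Suppose that fewer than $g$ circles in $\Sigma_g\times\Sigma_g$ are given.
For each factor, the classes vanishing on them form a subspace of $H^1(\Sigma_g;\Q)$ of dimension greater than $g$, which is not isotropic.
We thus find four classes which vanish on the circles and have non-zero product.
For $g=3$ and at most two circles, this contradicts Theorem~\ref{thm:two}.
For the non-orientable manifold, pass to the orientation double covering, where there are at most four critical circles, and use classes coming from one summand $\Sigma_5\times\Sigma_5$.
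The last statement follows directly from Theorem~\ref{thm:two}.
\end{proof}

\section{Problems and future directions}\label{sec:problems}

We close with three questions about how far Theorem~\ref{thm:main} can be strengthened.
The models in Lemma~\ref{lem:cone} are flat along their cores, whereas Lefschetz singularities and $M$-singularities are real analytic.

\begin{problem}
Can the map in Theorem~\ref{thm:main} be chosen to be real analytic?
\end{problem}

For a non-orientable manifold our construction may produce two critical circles, one coming from the fold and one from doubling the page.

\begin{problem}
Does every closed non-orientable $4$-manifold admit a conical fibration over $S^2$ whose critical set consists of one circle and two points?
\end{problem}

The fiber in Theorem~\ref{thm:main} is isotopic to the boundary of a handlebody, and so it is null-homologous.

\begin{problem}
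Does every homotopy class of maps from a closed $4$-manifold to $S^2$ contain a conical fibration with three singularities?
\end{problem}

\end{document}
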